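\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{parskip,enumitem,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
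\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Id}{Id}

\title{The Schr\"odinger equation with fluctuating nonlinearity at the critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation
\[
\d u\,=\,i\bigl[\Delta u+\lambda|u|^{p-1}u\bigr]\,\d t\,+\,i|u|^{(q-1)/2}u\circ\d W
\]
in $H^1(\R^d;\C)$, for which Sauerbrey and van Winden recently developed the subcritical theory. Under their assumptions on the noise we settle the critical exponents. The equation is locally well-posed for all $p,q\le 1+4/(d-2)$ in every dimension $d\ge3$. For real-valued $W$ it is globally well-posed if $q=1$ and $\lambda\le0$, including the energy-critical power, and also if $p,q\le1+4/d$, where a restriction on the mass is needed only for the focusing power $p=1+4/d$. In particular, a mass-critical noise creates no singularities, however large the data, and in the scaling-invariant case the solutions scatter almost surely. The proof combines a Girsanov feedback control, which makes the averaged equation dissipative, with the Strichartz inequality for orthonormal functions. For $d=1$ and $\lambda<0$ we also obtain global solutions for all $p$ and all $q<(p+15)/4$.
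\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Cauchy problem
\begin{equation}\label{SNLS}\tag{SNLS}
\d u\,=\,i\bigl[\Delta u+\lambda|u|^{p-1}u\bigr]\,\d t\,+\,i|u|^{(q-1)/2}u\circ\d W,\qquad u(0)=u_0,
\end{equation}
on $\R^d$, where $\lambda\in\R$, $p,q\in[1,\infty)$ and $W$ is a spatially correlated Wiener process acting in the Stratonovich sense. Either nonlinearity is mass-critical if its exponent equals $1+4/d$, and energy-critical if it equals $1+4/(d-2)$. The well-posedness theorem of Sauerbrey and van Winden \cite{SvW} stops short of these values, and our aim is to reach them.

\subsection{State of the art}
For linear noise, $q=1$, the subcritical theory goes back to de Bouard and Debussche \cite{dBD99,dBD03} and to Barbu, R\"ockner and Zhang \cite{BRZ14,BRZ16}. Global solutions for defocusing critical powers were constructed by Fan and Xu \cite{FX} in the mass-critical case with $d=1$, and by Zhang \cite{Zh} in the mass- and energy-critical cases. The noise in \cite{Zh} may be complex-valued, but it is smooth and its derivatives decay at infinity. In the version cited here, the energy-critical result for $d>6$ is conditional on a bound for the energy. Millet and Roudenko \cite{MR} obtained local energy-critical solutions for $d\in\{3,4,5\}$ and a linear noise with values in $W^{1,d(d+2)/(d-2)}_x$. Additive noise at critical regularity is treated by Oh and Okamoto \cite{OO}.

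For $q>1$, Hornung \cite{Ho} constructed local $L^2_x$-solutions for $p,q\le1+4/d$, and global ones in a part of the range $p,q<1+4/d$. The strongest result in $H^1_x$ is \cite[Theorem 1.1]{SvW}. It gives local well-posedness for $p,q<1+4/(d-2)_+$. For real-valued noise the solution is shown to be global if either $q=1$ and $\lambda\le0$, or $p,q<1+4/d$. The energy-critical case is raised as an open question in \cite[Subsection 1.4]{SvW}. We know of no global result for large data with $q\ge1+4/d$.

\subsection{Statement of the main result and discussion}
We keep the hypotheses of \cite{SvW}. The filtration $(\cF_t)_{t\ge0}$ satisfies the usual conditions, $u_0$ is an $\cF_0$-measurable random variable in $H^1_x$, and
\begin{equation}\label{noise}
W=\sum_{k\in\N}\phi_k\beta_k,\qquad \phi\in L^\infty(\R^d;\ell^2(\C)),\qquad \nabla\phi\in L^\nu(\R^d;\ell^2(\C^d)),
\end{equation}
with independent $(\cF_t)$-Brownian motions $\beta_k$ and some $\nu\in[\max\{2,d\},\infty]$, where $\nu>2$ if $d=2$. Let $Q$ be the positive radial $H^1_x$-solution of $\Delta Q-Q+Q^{1+4/d}=0$, and put
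\[
M_*=\lambda^{-d/2}\|Q\|_{L^2_x}^2\quad\text{if $p=1+4/d$ and $\lambda>0$},\qquad M_*=\infty\quad\text{otherwise}.
\]

\begin{theorem}\label{main}
Assume \eqref{noise} and let $p,q\in[1,\infty)$, with $p,q\le1+4/(d-2)$ if $d\ge3$. Then \eqref{SNLS} has a maximal, unique local solution in $H^1_x$. If the $\phi_k$ are real-valued, this solution is almost surely global in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item\label{A} $q=1$ and $\lambda\le0$;
\item\label{B} $p,q\le1+4/d$ and $\|u_0\|_{L^2_x}^2<M_*$ almost surely;
\item\label{C} $d=1$, $\lambda<0$ and $q<(p+15)/4$.
\end{enumerate}
If in case \ref{B} we have $q=1+4/d$ and either $p=q$ or $\lambda=0$, then $e^{-it\Delta}u(t)$ converges almost surely in $H^1_x$ as $t\to\infty$. If moreover $\|u_0\|_{L^2_x}^2\le M<M_*$, there is $c>0$, depending only on $d,\lambda,M$ and $\|\phi\|_{L^\infty(\R^d;\ell^2)}$, such that
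\begin{equation}\label{expmom}
\E\exp\Bigl(c\int_0^\infty\!\!\int_{\R^d}|u|^{2+4/d}\,\d x\,\d t\Bigr)\le2.
\end{equation}
\end{theorem}

This compares with earlier work as follows.
\begin{enumerate}[label=(\roman*)]
\item Each range of exponents in \cite[Theorem 1.1]{SvW} is extended to its endpoint, with no further assumption on the noise.
\item For real-valued noise, \ref{A} and \ref{B} remove the smoothness and decay assumptions of \cite{Zh} for data in $H^1_x$, and \ref{A} is unconditional in all dimensions.
\item The case $q=1+4/d$ of \ref{B} is our main contribution. The noise term is then scaling-critical and has no sign, yet it imposes no threshold on the mass. The threshold $M_*$ is that of the deterministic equation, and the choice $\phi=0$ shows that it cannot be raised.
\item Case \ref{C} allows mass-supercritical noise when $p>5$. For $d=1$ and $q\le5$, cases \ref{B} and \ref{C} give global solutions for all data whenever the deterministic equation has this property, that is, if $\lambda\le0$ or $p<5$.
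\end{enumerate}

\subsection{Strategy of the proofs}
For the local theory we follow \cite{SvW} in using Kato's two-norm argument \cite{Kato} with a truncation that acts pointwise in time. At the critical exponent a short time interval no longer provides a small constant. We obtain one by truncating the norm of $(|u|-N)_+$ in $L^{2d/(d-2)}_x$ and using the endpoint Strichartz estimate. Smallness of the large values of $u$ is exploited similarly in deterministic proofs of unconditional uniqueness, see \cite[Section 4.2]{Caz}.

For $q=1+4/d$ we show that the norm of $u$ in $L^{2+4/d}_{t,x}$ stays bounded with a probability which may be tiny, but which is bounded below in terms of the mass alone. Restarting at stopping times then excludes blow-up. The favourable event is produced by a feedback control, implemented through Girsanov's theorem. The control makes the covariance of the stochastic convolution small in operator norm, although not necessarily in trace. By the Strichartz inequality for orthonormal functions \cite{FLLS}, this is enough to make the convolution small in $L^{2+4/d}_{t,x}$. Averaging the interaction between the control and the nonlinear noise, we find that it cancels part of the It\^o correction. What remains is a forcing term whose size is bounded by the mass that it dissipates. Such a term can be treated as a perturbation of the deterministic equation, much like a nonlinear damping, cf.\ \cite{ACS}. The argument is in the spirit of the Stroock--Varadhan support theorem \cite{SV}, and feedback shifts of the noise are familiar from coupling methods \cite{Hairer}. The difference is that we need uniformity on a ball of $L^2_x$, which is not compact.

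Case \ref{A} follows by a pathwise perturbation argument as in \cite{TVZ,OO}. In case \ref{C}, the interaction Morawetz identity of \cite{PV,CGT} controls the It\^o correction of the energy.

\subsection{Outlook}
Our truncation bypasses \cite[Problem 1.2]{SvW} and does not answer it. The following natural common extension of \ref{A} and \ref{B} is proved here only for $d=1$.
\begin{problem}
Let $W$ be real-valued, $\lambda\le0$, $q\le1+4/d$, and let $p$ be as in Theorem \ref{main}. Is the solution to \eqref{SNLS} global?
\end{problem}
Outside of case \ref{C}, we also do not know whether a noise with $q>1+4/d$ can cause blow-up when $\lambda\le0$.

\subsection{Applications}
The model motivating \cite{SvW} is an optical fiber whose Kerr coefficient fluctuates rapidly. Its noise term is $i|u|^2u\circ\d W$ in dimension one, so that $p=3$ and $q=5=1+4/d$. The model is therefore mass-critical and is not covered by the earlier global results. By \ref{B} it is globally well-posed for all data in $H^1_x$ and both signs of $\lambda$.

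\subsection{Organization of the manuscript}
Section \ref{S:not} fixes notation. Section \ref{S:local} contains the local theory. Case \ref{B} and scattering are proved in Section \ref{S:ape}, and cases \ref{A} and \ref{C} in Section \ref{S:cons}.

\section{Notation}\label{S:not}
We write $L^b_x$, $W^{k,b}_x$ and $H^k_x$ for the usual spaces of complex-valued functions on $\R^d$, and $\|f\|_{a,I}$ for the norm of $L^a(I\times\R^d)$. We regard $L^2_x$ as a real Hilbert space with $\langle f,g\rangle=\Real\int f\bar g\,\d x$. Derivatives of maps $\C\to\C$ are real derivatives, and $a'$ is the exponent conjugate to $a$. Throughout,
\[
r=2+\tfrac4d,\qquad \sigma=\tfrac{q-1}2,\qquad F(z)=i\lambda|z|^{p-1}z,\qquad G(z)=i|z|^\sigma z,\qquad\Theta(z)=|z|^{2\sigma}z,
\]
and for $d\ge3$ we set $2^*=\frac{2d}{d-2}$ and $2_*=\frac{2d}{d+2}$. With $S(t)=e^{it\Delta}$ we abbreviate
\[
\cD f(t)=\int_0^tS(t-s)f(s)\,\d s,\qquad\cW g(t)=\int_0^tS(t-s)g(s)\,\d W(s),
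\]
where the second integral is an It\^o integral. A pair $(a,b)\in[2,\infty]\times[2,\infty)$ is \emph{admissible} if $2/a+d/b=d/2$. Examples are $(r,r)$ and, for $d\ge3$, $(2,2^*)$. We use the convention $\inf\emptyset=\infty$. By conditioning on events in $\cF_0$, or by passing to an equivalent measure with $\cF_0$-measurable density, we may assume in qualitative arguments that $\|u_0\|_{H^1_x}$ is bounded or square integrable.

\section{Local well-posedness}\label{S:local}
The It\^o form of \eqref{SNLS} is
\begin{equation}\label{ito}
\d u=\bigl[i\Delta u+F(u)+\Psi\Theta(u)\bigr]\,\d t+G(u)\,\d W,\qquad \Psi=\tfrac{q-1}8\textstyle\sum_k|\phi_k|^2-\tfrac{q+3}8\sum_k\phi_k^2.
\end{equation}
For real-valued $\phi_k$ we have $\Psi=-\frac12\sum_k\phi_k^2$.

\begin{definition}
A \emph{local solution} $(u,\tau)$ consists of a stopping time $\tau$ and an adapted process $u$ which lies almost surely in $C([0,\tau);H^1_x)\cap L^a_{\rm loc}([0,\tau);W^{1,b}_x)$ for each admissible $(a,b)$, and satisfies
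\[
u=S(\cdot)u_0+\cD[F(u)+\Psi\Theta(u)]+\cW G(u)\qquad\text{on }[0,\tau).
\]
It is \emph{maximal and unique} if every local solution $(v,\tau')$ satisfies $\tau'\le\tau$ and $v=u$ on $[0,\tau')$ almost surely.
\end{definition}

For $p,q<1+4/(d-2)_+$ such a solution exists by \cite[Theorems 1.1 and 3.8]{SvW}, with $\tau>0$ and
\begin{equation}\label{subalt}
\P\Bigl[\tau<\infty,\ \sup_{t<\tau}\|u(t)\|_{H^1_x}<\infty\Bigr]=0.
\end{equation}
The local part of Theorem \ref{main} is thus completed by the following result.

\begin{theorem}[Local well-posedness up to the energy-critical exponent]\label{LWP}
Let $d\ge3$ and $p,q\le1+4/(d-2)$. There is a maximal, unique local solution $(u,\tau)$, with $\tau>0$ almost surely and
\begin{equation}\label{critalt}
\P\bigl[\tau<\infty,\ u([0,\tau))\text{ is relatively compact in }L^{2^*}_x\bigr]=0.
\end{equation}
\end{theorem}

\subsection{Deterministic and stochastic Strichartz estimates}
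The following estimates are due to \cite{KT,BM,Ho}, see also \cite{Caz}. In this form they can be found in \cite[Subsection 3.1]{SvW}.

\begin{theorem}[Strichartz estimates]\label{Str}
Let $(a,b)$ and $(\tilde a,\tilde b)$ be admissible, $k\in\{0,1\}$, $m\in[2,\infty)$, and let $g$ be progressively measurable. With all time integrals taken over $(0,T)$,
\begin{gather*}
\|S(\cdot)f\|_{L^aW^{k,b}_x}\lesssim\|f\|_{H^k_x},\qquad
\|\cD f\|_{L^aW^{k,b}_x}+\|\cD[\Psi f]\|_{L^aW^{k,b}_x}\lesssim\|f\|_{L^{\tilde a'}W^{k,\tilde b'}_x},\\
\E\|\cW g\|_{L^aW^{k,b}_x}^m\lesssim\E\|g\|_{L^2H^k_x}^m.
\end{gather*}
The functions on the left are continuous in time with values in $H^k_x$. The constants do not depend on $T$, and for $k=0$ they depend on $\phi$ only through $\|\phi\|_{L^\infty(\R^d;\ell^2)}$.
\end{theorem}

\subsection{Estimates on the truncated nonlinearities}
Fix a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$. For $f\in\{F,\Theta,G\}$ and $N\in\N$ we split
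\begin{equation}\label{split}
f_{\le N}(z)=\chi(|z|/N)f(z),\qquad f_{>N}=f-f_{\le N}.
\end{equation}
The function $f_{\le N}$ is $C^1$, globally Lipschitz and vanishes at zero. In the setting of Theorem \ref{LWP}, let $(\alpha,b)=(\frac4{d-2},2_*)$ for $f\in\{F,\Theta\}$ and $(\alpha,b)=(\frac2{d-2},2)$ for $f=G$. In both cases $b(\alpha+1)=2^*$. Since $|z|\le2(|z|-N)$ on the support of $f_{>N}$,
\begin{equation}\label{tail}
|f_{>N}(z)|\le C(|z|-N)_+^{\alpha+1},\qquad|f_{>N}'(z)|\le C(|z|-N)_+^\alpha,
\end{equation}
with $C$ independent of $N$. For $\eps\in(0,1)$ and $u\in L^{2^*}_x$ define
\[
\fn_N(u)=\|(|u|-N)_+\|_{L^{2^*}_x},\qquad\tilde f(u)=\chi(\fn_N(u)/\eps)\,f_{>N}(u).
\]
The functionals $\fn_N$ are $1$-Lipschitz on $L^{2^*}_x$ and decrease to zero. Hence
\begin{equation}\label{dini}
\fn_N\to0\quad\text{uniformly on relatively compact subsets of }L^{2^*}_x.
\end{equation}

\begin{lemma}[Truncation with small Lipschitz constant]\label{trunc}
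With $C$ independent of $N$ and $\eps$,
\[
\|\tilde f(u)-\tilde f(v)\|_{L^b_x}\le C\eps^\alpha\|u-v\|_{L^{2^*}_x},\qquad\|\tilde f(u)\|_{W^{1,b}_x}\le C\eps^\alpha\|u\|_{W^{1,2^*}_x}.
\]
\end{lemma}
\begin{proof}
Write $\chi_u=\chi(\fn_N(u)/\eps)$. The first bound is trivial if $\chi_u=\chi_v=0$, so by symmetry we may assume $\fn_N(u)<3\eps$. We have
\[
\tilde f(u)-\tilde f(v)=(\chi_u-\chi_v)f_{>N}(u)+\chi_v\bigl(f_{>N}(u)-f_{>N}(v)\bigr).
\]
By \eqref{tail}, the first term has norm at most $C\eps^{-1}\|u-v\|_{L^{2^*}_x}\eps^{\alpha+1}$. The second vanishes unless $\fn_N(v)<3\eps$, and it is bounded pointwise by $C((|u|-N)_++(|v|-N)_+)^\alpha|u-v|$. H\"older's inequality gives the first claim. The second follows in the same way from \eqref{tail} and the chain rule.
\end{proof}

\subsection{The truncated equation and transference to the original problem}
For an interval $I$ let $X^k(I)=L^\infty(I;H^k_x)\cap L^2(I;W^{k,2^*}_x)$.

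\begin{proof}[Proof of Theorem \ref{LWP}]
\emph{Step 1 (The truncated equation).} We assume $\E\|u_0\|_{H^1_x}^2<\infty$. Let $\Xi(u)$ be the right-hand side of the mild formulation with each $f\in\{F,\Theta,G\}$ replaced by $f_{\le N}+\tilde f$, and write $[u]_k^2=\E\|u\|_{X^k(0,T)}^2$. We apply Theorem \ref{Str}, placing $\tilde F(u)$ and $\tilde\Theta(u)$ in $L^2W^{k,2_*}_x$, and $F_{\le N}(u)$ and $\Theta_{\le N}(u)$ in $L^1H^k_x$. By Lemma \ref{trunc},
\[
[\Xi(u)-\Xi(v)]_0\le\kappa\,[u-v]_0,\qquad[\Xi(u)]_1\le C\,\E^{1/2}\|u_0\|_{H^1_x}^2+\kappa\,[u]_1,
\]
where $\kappa=C\eps^{2/(d-2)}+C_N(T+T^{1/2})$. Fix $\eps$, independently of $N$, and then $T=T(N)$ such that $\kappa\le\frac12$. The Picard iterates converge for $[\cdot]_0$ and are bounded for $[\cdot]_1$. By weak lower semicontinuity and Fatou's lemma, their limit $u$ has $[u]_1<\infty$. As $u=\Xi(u)$, Theorem \ref{Str} shows that $u$ is continuous in $H^1_x$ and lies in $L^aW^{1,b}_x$ for all admissible pairs. Since $T$ does not depend on $u_0$, we obtain a global solution $u_N$ of the truncated equation. After localization, the contraction estimate also shows that any $H^1_x$-continuous solution of this equation on a stochastic interval agrees there with $u_N$.

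\emph{Step 2 (Removing the truncation).} Let $\tau_N=\inf\{t\ge0:\fn_N(u_N(t))\ge\eps\}$. On $[0,\tau_N)$ the process $u_N$ solves \eqref{ito}. It also solves the truncated equation at each level $N'\ge N$, because $\fn_{N'}\le\fn_N$. Thus $u_{N'}=u_N$ up to $\tau_N$, and $\tau_{N'}\ge\tau_N$. These processes define a local solution $u$ on $[0,\tau)$, where $\tau=\lim_N\tau_N$. If $\tau_N<\infty$, then \eqref{dini} applied to $u_N([0,\tau_N])$ gives $\tau_{N'}>\tau_N$ for large $N'$. Hence $\tau_N<\tau$ in this case, and in particular $\tau>0$. On $\{\tau<\infty\}$ we have $\fn_N(u(\tau_N))\ge\eps$ for all $N$, so \eqref{critalt} follows from \eqref{dini}.

\emph{Step 3 (Maximality and uniqueness).} Given a local solution $(v,\tau')$, put $\tau_N'=\tau'\wedge\inf\{t<\tau':\fn_N(v(t))\ge\eps\}$. By Step 1, $v=u_N$ on $[0,\tau_N')$, so that $\tau_N'\le\tau_N$. By \eqref{dini}, $\tau_N'\uparrow\tau'$.
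\end{proof}

From now on \emph{the $\phi_k$ are real-valued} and $(u,\tau)$ is the maximal solution. The drift in \eqref{ito} is continuous in time with values in $H^{-1}_x$, so It\^o's formula for the square of the norm in the triple $H^1_x\subset L^2_x\subset H^{-1}_x$ applies. Since $2\langle\Psi\Theta(u),u\rangle+\sum_k\|\phi_kG(u)\|_{L^2_x}^2=0$ and the other terms vanish individually,
\begin{equation}\label{mass}
\|u(t)\|_{L^2_x}=\|u_0\|_{L^2_x},\qquad t<\tau.
\end{equation}

\section{A priori estimates}\label{S:ape}
Throughout this section $p,q\le1+4/d$. We call the equation \emph{scaling-invariant} if $q=1+4/d$ and either $p=q$ or $\lambda=0$. Case \ref{B} rests on the following statement.

\begin{proposition}[Boundedness with positive probability]\label{key}
Let $M<M_*$. There are $K_0,T,\delta>0$, depending only on $d,p,q,\lambda,M$ and $\|\phi\|_{L^\infty(\R^d;\ell^2)}$, such that $\|u_0\|_{L^2_x}^2\le M$ almost surely implies
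\[
\P\bigl[\tau>T,\ \|u\|_{r,(0,T)}\le K_0\bigr]\ge\delta.
\]
\end{proposition}

\subsection{A blow-up criterion}
\begin{lemma}\label{crit}
Almost surely, $\|u\|_{r,(0,\tau)}=\infty$ on $\{\tau<\infty\}$. In the scaling-invariant case, $S(-t)u(t)$ converges in $H^1_x$ as $t\to\infty$, almost surely on $\{\|u\|_{r,(0,\tau)}<\infty\}$.
\end{lemma}
\begin{proof}
Let $Y(I)=L^\infty(I;H^1_x)\cap L^r(I;W^{1,r}_x)$ and use \eqref{split} with $N=1$. By H\"older's inequality,
\[
\|F_{>1}(u)\|_{L^{r'}W^{1,r'}_x}+\|\Theta_{>1}(u)\|_{L^{r'}W^{1,r'}_x}\lesssim\|u\|_{r,I}^{4/d}\|u\|_{Y(I)},\qquad\|G_{>1}(u)\|_{L^2H^1_x}\lesssim\|u\|_{r,I}^{2/d}\|u\|_{Y(I)}
\]
on any interval $I$. The Lipschitz parts contribute $C(|I|+|I|^{1/2})\|u\|_{Y(I)}$. Let $\theta_0=0$, and let $\theta_{n+1}$ be the first $t\in(\theta_n,\tau)$ with $t-\theta_n+\|u\|_{r,(\theta_n,t)}^r=\eps$, or $\tau$ if there is none. For small $\eps$, Theorem \ref{Str} and absorption give
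\[
\E\|u\|_{Y(\theta_n,\theta_{n+1})}^2\le C\,\E\bigl[\one_{\{\theta_n<\tau\}}\|u(\theta_n)\|_{H^1_x}^2\bigr].
\]
Here one first stops when the norm on the left reaches a given level, and then uses Fatou's lemma. By induction, $\|u\|_{Y(0,\theta_n)}<\infty$ for all $n$ almost surely. If $\tau$ and $\|u\|_{r,(0,\tau)}$ are both finite, then $\theta_n=\tau$ for some $n$, and \eqref{subalt} proves the first claim.

In the scaling-invariant case no splitting is needed, so we may drop $t-\theta_n$ from the definition of $\theta_{n+1}$. On $\{\|u\|_{r,(0,\tau)}<\infty\}$ we get $\tau=\infty$ and $u\in Y(\R_+)$. Hence $F(u),\Theta(u)\in L^{r'}(\R_+;W^{1,r'}_x)$ and $G(u)\in L^2(\R_+;H^1_x)$, so both integrals in the formula for $S(-t)u(t)$ converge in $H^1_x$.
\end{proof}

\subsection{Dissipative perturbations of the deterministic equation}
Let $F_c=F$ if $p=1+4/d$, and $F_c=0$ otherwise. The next statement combines Dodson's space-time bounds \cite{Dod} with the stability theorem in \cite{TVZ}, see also \cite[Section 3]{KV}. For $F_c=0$ it is the Strichartz estimate.

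\begin{theorem}[Mass-critical bounds]\label{dodson}
For $M<M_*$ there is $K_1=K_1(M)$, and for each $L$ there is $\eps_1=\eps_1(M,L)>0$, with the following property. If $w\in C(I;L^2_x)$ solves $\partial_tw=i\Delta w+F_c(w)+e$ on a compact interval $I$, with $\sup_I\|w\|_{L^2_x}^2\le M$, $\|w\|_{r,I}\le L$ and $\|e\|_{r',I}\le\eps_1$, then $\|w\|_{r,I}\le K_1$.
\end{theorem}

We extend this to forcing terms that are large but dissipative. Set $c_\phi=2\|\phi\|_{L^\infty(\R^d;\ell^2)}$.

\begin{lemma}[Dissipative forcing]\label{diss}
For $M<M_*$ there is $K_0$ such that for every $L$ there is $\eps>0$ with the following property. Let $I=[0,t_*]$, $u,v\in L^r(I\times\R^d)$, $e\in L^{r'}(I\times\R^d)$ and $0\le\fm\in L^1(I)$ satisfy
\begin{equation}\label{D}
2\langle e,v\rangle=-\fm\ \text{ a.e.\ on $I$},\qquad\|e\|_{r',I'}\le c_\phi\|v\|_{r,I'}^{2/d}\Bigl(\int_{I'}\fm\,\d t\Bigr)^{1/2}\ \text{ for all intervals }I'\subset I.
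\end{equation}
Let $\|u_0\|_{L^2_x}^2\le M$ and $w=S(\cdot)u_0+\cD[F_c(u)+e]$. If $\|v\|_{r,I}\le L$ and $\|u-v\|_{r,I}+\|u-w\|_{r,I}\le\eps$, then $\|u\|_{r,I}$ and $\|v\|_{r,I}$ are at most $K_0$.
\end{lemma}
\begin{proof}
Let $\eps\le1$, and denote by $C_L$ constants that may depend on $L$. By \eqref{D}, $\int_I\fm\le2L\|e\|_{r',I}\le C_L(\int_I\fm)^{1/2}$, so $\|e\|_{r',I}\le C_L$. The function $w$ solves $\partial_tw=i\Delta w+F_c(w)+e+e'$, where $e'=F_c(u)-F_c(w)$ satisfies $\|e'\|_{r',I}\le C_L\eps$. Therefore
\[
\|w(t)\|_{L^2_x}^2=\|u_0\|_{L^2_x}^2+2\int_0^t\langle e+e',w\rangle\,\d s\le M-\int_0^t\fm\,\d s+C_L\eps.
\]
Fix $M'\in(M,M_*)$. For small $\eps$ we conclude that $\sup_I\|w\|_{L^2_x}^2\le M'$ and $\int_I\fm\le M'$.

Let $K_1=K_1(M')$ and $\eps_1=\eps_1(M',K_1+1)$, and choose $\mu>0$ with $c_\phi(K_1+2)^{2/d}\mu^{1/2}\le\eps_1/2$. Divide $I$ into at most $n=\lceil M'/\mu\rceil$ intervals on each of which $\int\fm\le\mu$. Let $I'$ be an initial segment of one of them with $\|w\|_{r,I'}\le K_1+1$. Then $\|v\|_{r,I'}\le K_1+2$, so $\|e+e'\|_{r',I'}\le\eps_1/2+C_L\eps\le\eps_1$ for small $\eps$. Theorem \ref{dodson} gives $\|w\|_{r,I'}\le K_1$. By continuity this bound holds on each of the intervals, and we may take $K_0=n^{1/r}K_1+1$.
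\end{proof}

\subsection{A Gaussian feedback control}
For a Hilbert--Schmidt operator $\Gamma\colon\ell^2(\R)\to L^2_x$ we write $\Gamma_k$ for the image of the $k$-th unit vector. Thus $\Gamma^*f=(\langle f,\Gamma_k\rangle)_k$ and $\|\Gamma\|_{\rm HS}^2=\sum_k\|\Gamma_k\|_{L^2_x}^2$.

\begin{lemma}\label{feedback}
Let $\Gamma$ be a deterministic, continuous family of such operators on $I=[t_0,t_1]$, let $\Lambda>0$, and let $\tilde\beta$ be a cylindrical Wiener process on $\ell^2(\R)$. The solution of
\[
\d Z=\Gamma\,\d\tilde\beta-\Lambda\Gamma\Gamma^*Z\,\d t,\qquad Z(t_0)=0,
\]
is a centered Gaussian process. The covariance of $Z(t)$ is $\frac1{2\Lambda}(\Id-D(t))$ for a symmetric operator $D(t)$ with $0\le D(t)\le\Id$. Moreover, $\E\sup_I\|Z\|_{L^2_x}^m\le C_m(\int_I\|\Gamma\|_{\rm HS}^2\,\d t)^{m/2}$ for $m\ge2$, with $C_m$ independent of $\Lambda$.
\end{lemma}
\begin{proof}
Let $U(t,s)$ be the evolution family generated by $-\Lambda\Gamma\Gamma^*$, which consists of contractions. Then $Z(t)=\int_{t_0}^tU(t,s)\Gamma(s)\,\d\tilde\beta(s)$. Since $\partial_s[U(t,s)U(t,s)^*]=2\Lambda U(t,s)\Gamma(s)\Gamma(s)^*U(t,s)^*$, the covariance has the stated form with $D(t)=U(t,t_0)U(t,t_0)^*$. It\^o's formula gives $\|Z(t)\|_{L^2_x}^2\le2\int_{t_0}^t\langle Z,\Gamma\,\d\tilde\beta\rangle+\int_I\|\Gamma\|_{\rm HS}^2$, and the moment bound follows from the Burkholder--Davis--Gundy inequality.
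\end{proof}

The small operator norm of this covariance will be exploited through the following case of \cite[Theorem 1]{FLLS}.

\begin{theorem}[Strichartz inequality for orthonormal functions]\label{ONS}
For every orthonormal system $(f_n)$ in the complex Hilbert space $L^2_x$ and all $\mu_n\ge0$,
\[
\Bigl\|\sum_n\mu_n|S(\cdot)f_n|^2\Bigr\|_{r/2,\R}\le C_d\Bigl(\sum_n\mu_n^{\frac{d+2}{d+1}}\Bigr)^{\frac{d+1}{d+2}}.
\]
\end{theorem}

\subsection{Proof of Proposition \ref{key}}
Let $K_0$ be given by Lemma \ref{diss}. For every $\eps'>0$ we have $|F(z)-F_c(z)|\le\eps'|z|^{r-1}+C_{\eps'}|z|$. By Theorem \ref{Str} and \eqref{mass},
\begin{equation}\label{lower}
\|\cD[(F-F_c)(u)]\|_{r,(0,t)}\le C\eps'\|u\|_{r,(0,t)}^{r-1}+C_{\eps'}M^{1/2}t,\qquad t<\tau.
\end{equation}

Suppose first that $q<1+4/d$. Let $\theta=T\wedge\inf\{t<\tau:\|u\|_{r,(0,t)}\ge K_0+1\}$, so that $\theta<\tau$ by Lemma \ref{crit}. Put $w=S(\cdot)u_0+\cD F_c(u)$. The term $\cD[\Psi\Theta(u)]$ also satisfies \eqref{lower}, and $|G(z)|\le\eps'|z|^{r/2}+C_{\eps'}|z|$. Hence $\E\|u-w\|_{r,(0,\theta)}^2\to0$ as $T\to0$, uniformly in $u_0$. For small $T$, Lemma \ref{diss} applies with $v=u$, $e=0$ and $\fm=0$ on an event of probability at least $\frac12$. On this event $\|u\|_{r,(0,\theta)}\le K_0$, and so $\theta=T$.

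From now on $q=1+4/d$. With $\gamma=1/(d+2)$ we have
\[
\sigma=\tfrac2d,\qquad r=2+2\sigma,\qquad\tfrac\sigma r=\gamma,\qquad\tfrac1r=\tfrac12-\gamma,\qquad\tfrac1{r'}=\tfrac12+\gamma.
\]
Fix an integer $\cK>1+K_0^r$. The construction has two parameters, $R\ge1$ and an integer $J\ge\cK$. We set $\eta=\cK/J$ and $\Lambda=R/\eta$. In the end $R$ will be taken large, and then $J$. No constant below depends on $u_0$ other than through $M$.

\emph{Step 1 (Time steps and change of measure).} Let $t_0=0$ and $A_0=\Omega$. Suppose that a stopping time $t_j$ and an event $A_j\in\cF_{t_j}$ are given, with $t_j<\tau$ on $A_j$. Define $v$ on $I_j=[t_j,t_{j+1})$, together with $t_{j+1}$, by
\begin{equation}\label{clock}
v(t)=\one_{A_j}S(t-t_j)u(t_j),\qquad|I_j|+\|v\|_{r,I_j}^r=\eta.
\end{equation}
Both $t_{j+1}$ and $v|_{I_j}$ are $\cF_{t_j}$-measurable. On $A_j$ put
\[
\theta_j=t_{j+1}\wedge\inf\bigl\{t\in[t_j,\tau):\|u-v\|_{r,(t_j,t)}\ge\eta^{1/r}\bigr\},
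\]
and put $\theta_j=t_j$ otherwise. Lemma \ref{crit} shows that $\theta_j<\tau$ on $A_j$. Let $I_j'=[t_j,\theta_j)$ and $A_{j+1}=A_j\cap\{\theta_j=t_{j+1}\}$. We carry this out for $j<J$. Note that $t_J\le\cK$ and $\|u\|_{r,I_j'}\le2\eta^{1/r}$.

For $t\in I_j$ define
\[
\Gamma_k(t)=S(-t)[\phi_kG(v(t))],\qquad Z(t)=\int_{t_j}^t\Gamma\,\d\beta,\qquad\zeta(t)=S(t)Z(t),\qquad h(t)=-\Lambda\Gamma(t)^*Z(t).
\]
These processes and $v$ are set to zero after $t_J$. As $H^1_x\subset L^r_x$, the family $\Gamma$ is continuous on $I_j$, and $\int_{I_j}\|\Gamma\|_{\rm HS}^2\le c_\phi^2\eta$. Therefore $\sup_{I_j}\|Z\|_{L^2_x}^2$ has a finite exponential moment. Since $|h|\le\Lambda\|\Gamma\|_{\rm HS}\|Z\|_{L^2_x}$, Novikov's condition holds after each $I_j$ is cut into a fixed number of pieces on which $\int\|\Gamma\|_{\rm HS}^2$ is small. Hence
\[
\frac{\d\Q}{\d\P}=\exp\Bigl(\int_0^{t_J}h\cdot\d\beta-\frac12\int_0^{t_J}|h|^2\,\d t\Bigr)
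\]
defines an equivalent probability measure, under which $\tilde\beta=\beta-\int_0^\cdot h\,\d t$ is a cylindrical Wiener process. We write $\tilde\cW$ for the stochastic convolution driven by $\sum_k\phi_k\tilde\beta_k$. With the real-valued function $\fh=\sum_k\phi_kh_k$ we have $\cW f=\tilde\cW f+\cD[\fh f]$ and $\|\fh(t)\|_{L^\infty_x}\le c_\phi|h(t)|$.

For the rest of the proof $\E$ refers to $\Q$, and $\E_j$ is the conditional expectation given $\cF_{t_j}$. Conditionally on $\cF_{t_j}$, the process $Z|_{I_j}$ is the one from Lemma \ref{feedback}.

\emph{Step 2 (Estimates on a single step).} We write $\xi=O(\eta^a)$ if $\E|\xi|^m\le C\eta^{am}$ for every $m\ge2$, where $C$ may depend on $m$ and $R$ but not on $j$ or $J$. By Lemma \ref{feedback},
\begin{equation}\label{hbound}
\sup_{I_j}\|Z\|_{L^2_x}=O(\eta^{1/2}),\qquad\|h\|_{L^2(I_j)}=O(1).
\end{equation}
Let $X(I)=L^\infty(I;L^2_x)\cap L^r(I\times\R^d)$. With convolutions started at $t_j$, we have
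\[
u-v=\cD[F(u)+\Psi\Theta(u)+\fh G(u)]+\tilde\cW G(u)\ \text{ on }I_j',\qquad\zeta=\cD[\fh G(v)]+\tilde\cW G(v)\ \text{ on }I_j.
\]
Here $|F(u)|+|\Theta(u)|\lesssim|u|^{r-1}+|u|$, and on $I_j'$ these two terms have size $\lesssim\eta^{1/r'}$ in $L^{r'}_{t,x}$ and $\lesssim\eta$ in $L^1L^2_x$, respectively. Moreover $\|G(u)\|_{2,I_j'}+\|G(v)\|_{2,I_j}\lesssim\eta^{1/2}$ and $\|\fh f\|_{L^1L^2_x}\le c_\phi\|h\|_{L^2}\|f\|_{L^2L^2_x}$. Theorem \ref{Str} yields
\begin{equation}\label{first}
\|u-v\|_{X(I_j')}+\|\zeta\|_{X(I_j)}=O(\eta^{1/2}).
\end{equation}
By H\"older's inequality and a second application of Theorem \ref{Str},
\begin{equation}\label{second}
\|G(u)-G(v)\|_{2,I_j'}=O(\eta^{1/2+\gamma}),\qquad\|u-v-\zeta\|_{X(I_j')}=O(\eta^{1/2+\gamma}).
\end{equation}
On $A_j\setminus A_{j+1}$ we have $\|u-v\|_{r,I_j'}=\eta^{1/2-\gamma}$. By \eqref{first} this event has probability at most $C_m\eta^{m\gamma}$ for every $m$. Thus $\Q(A_J)\to1$ as $J\to\infty$.

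We isolate the leading part of the drift by setting
\[
g=\Psi\Theta(v)+\fh\,G'(v)[\zeta]\ \text{ on }I_j,\qquad\varrho=\Psi\Theta(u)+\fh\bigl(G(u)-G(v)\bigr)-g\ \text{ on }I_j',
\]
both extended by zero. Then
\[
\varrho=\Psi\bigl(\Theta(u)-\Theta(v)\bigr)+\fh\,G'(v)[u-v-\zeta]+\fh\bigl(G(u)-G(v)-G'(v)[u-v]\bigr).
\]
With $\kappa=\min\{\sigma,1\}$, the last bracket is bounded by $C(|u|+|v|)^{\sigma-\kappa}|u-v|^\kappa\cdot|u-v|$. We use H\"older's inequality in the form
\[
\|\fh f_1f_2\|_{r',I}\le c_\phi\|h\|_{L^2(I)}\|f_1\|_{r/\sigma,I}\|f_2\|_{L^\infty(I;L^2_x)}.
\]
By \eqref{hbound}--\eqref{second}, the three terms of $\varrho$ have norms $O(\eta^{1/2+2\gamma})$, $O(\eta^{1/2+2\gamma})$ and $O(\eta^{1/2+\gamma+\kappa\gamma})$ in $L^{r'}(I_j'\times\R^d)$. Estimating $g$ in the same way, we arrive at
\begin{equation}\label{third}
\|g\|_{r',I_j}=O(\eta^{1/r'}),\qquad\|\varrho\|_{r',I_j'}=O(\eta^{1/r'+\kappa\gamma}).
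\end{equation}

\emph{Step 3 (The averaged drift is dissipative).} Define $e=\E_jg$ on $I_j$, and $e=0$ after $t_J$. By Lemma \ref{feedback} and $h_k=-\Lambda\langle Z,\Gamma_k\rangle$,
\[
\E_j[h_k(t)\zeta(t)]=-\tfrac12S(t)(\Id-D(t))\Gamma_k(t).
\]
On the other hand, $G'(z)[G(z)]=-\Theta(z)$ gives $\Psi\Theta(v)=\frac12\sum_k\phi_kG'(v)[S(t)\Gamma_k]$. The terms without $D$ cancel, and we are left with
\begin{equation}\label{eformula}
e=\frac12\sum_k\phi_k\,G'(v)[S(t)D\Gamma_k].
\end{equation}
Put $\fm=\sum_k\langle D\Gamma_k,\Gamma_k\rangle$. Differentiating the identity $\Real(G(z)\bar z)=0$ gives $\Real(G'(z)[y]\,\bar z)=-\Real(y\overline{G(z)})$. Hence
\[
2\langle e,v\rangle=-\sum_k\langle S(t)D\Gamma_k,\phi_kG(v)\rangle=-\fm.
\]
By \eqref{eformula} we also have $|e|\le c_\phi|v|^\sigma(\sum_k|S(t)D\Gamma_k|^2)^{1/2}$. Since $0\le D\le\Id$, the square of the $L^2_x$-norm of the last factor is at most $\fm$. H\"older's inequality now shows that \eqref{D} holds on $[0,t_J]$.

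\emph{Step 4 (The fluctuations are small).} Let $w=S(\cdot)u_0+\cD[F_c(u)+e]$ and $I'=\bigcup_jI_j'$. Write $Z_j=\int_{I_j}\Gamma\,\d\beta$ and $y(t)=\sum_{j<J}\one_{\{t\ge t_{j+1}\}}S(t)Z_j$, so that $\cW G(v)=y+\zeta$. On $A_J$ the mild formulation gives, for $t\le t_J$,
\begin{equation}\label{decomp}
u-w=y+\zeta+\tilde\cW\bigl[\one_{I'}(G(u)-G(v))\bigr]+\cD\varrho+\cD[g-e]+\cD[(F-F_c)(u)].
\end{equation}
Summing \eqref{first}--\eqref{third} over $j$ and using Theorem \ref{Str}, we find
\begin{gather*}
\E\|u-v\|_{r,I'}^r+\E\|\zeta\|_{r,\R_+}^r\lesssim J\eta^{r/2},\qquad\E\|\cD\varrho\|_{r,\R_+}^{r'}\lesssim J\eta^{1+\kappa\gamma r'},\\
\E\bigl\|\tilde\cW[\one_{I'}(G(u)-G(v))]\bigr\|_{r,\R_+}^2\lesssim J\eta^{1+2\gamma}.
\end{gather*}
The operator $\cD\colon L^{r'}_{t,x}\to L^r_{t,x}$ is linear, bounded and deterministic. Thus the variables $\cD[\one_{I_j}(g-e)]$ are martingale differences in $L^r(\R_+\times\R^d)$ with respect to $(\cF_{t_j})_j$. This space has martingale type $2$, so by \eqref{third}
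\[
\E\|\cD[g-e]\|_{r,\R_+}^2\lesssim\sum_j\E\|g\|_{r',I_j}^2\lesssim J\eta^{1+2\gamma}.
\]
As $J\eta=\cK$, all of these bounds tend to zero when $J\to\infty$ with $R$ fixed.

It remains to estimate $y$. For almost every $(t,x)$, the summands of $y(t,x)$ are conditionally Gaussian martingale differences. The Burkholder--Rosenthal inequality and the equivalence of Gaussian moments give
\[
\E|y(t,x)|^r\le C_r\,\E\Bigl(\sum_j\E_j|(S(t)Z_j)(x)|^2\Bigr)^{r/2}.
\]
Consider the random complex-linear operator $f\mapsto\sum_j\E_j[(\int f\bar Z_j\,\d x)Z_j]$, which is nonnegative and of trace class. Let $\mu_n$ be its eigenvalues and $f_n$ corresponding orthonormal eigenfunctions. Then $\sum_j\E_j|S(t)Z_j|^2=\sum_n\mu_n|S(t)f_n|^2$. By Lemma \ref{feedback},
\[
\E_j\Bigl|\int f\bar Z_j\,\d x\Bigr|^2=\E_j\langle Z_j,f\rangle^2+\E_j\langle Z_j,if\rangle^2\le\Lambda^{-1}\|f\|_{L^2_x}^2,\qquad\E_j\|Z_j\|_{L^2_x}^2\le C\eta.
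\]
So $\sup_n\mu_n\le J/\Lambda=\cK/R$ and $\sum_n\mu_n\le C\cK$. Theorem \ref{ONS} yields
\begin{equation}\label{ybound}
\E\|y\|_{r,\R_+}^r\le C\bigl(\cK R^{-1/(d+2)}\bigr)^{r/2},
\end{equation}
with $C$ independent of both $R$ and $J$.

\emph{Step 5 (Conclusion).} Let $L=\cK^{1/r}$ and take $\eps$ from Lemma \ref{diss}. On $A_J$ we have $t_J<\tau$, $\|v\|_{r,(0,t_J)}\le L$ and $\|u\|_{r,(0,t_J)}\le2L$. By \eqref{lower} we can fix $T\le1$ such that, on $A_J$, the last term in \eqref{decomp} has norm at most $\eps/2$ in $L^r(I\times\R^d)$, where $I=[0,T\wedge t_J]$. Now choose $R$ large according to \eqref{ybound}, and then $J$ large. By Step 4, the event
\[
A=A_J\cap\bigl\{\|u-v\|_{r,I}+\|u-w\|_{r,I}\le\eps\bigr\}
\]
has $\Q(A)\ge\frac12$. On $A$, Step 3 and Lemma \ref{diss} give $\|u\|_{r,I},\|v\|_{r,I}\le K_0$. If $t_J\le T$, then \eqref{clock} would imply $\cK=t_J+\|v\|_{r,I}^r\le1+K_0^r$, which is false. Hence $\tau>T$ and $\|u\|_{r,(0,T)}\le K_0$ on $A$.

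Finally, $\log(\d\Q/\d\P)=\int h\cdot\d\tilde\beta+\frac12\int|h|^2\,\d t$. By \eqref{hbound}, its norm in $L^1(\Q)$ is bounded by a constant $C_*$ that depends only on the parameters fixed above. The event $A\cap\{\log(\d\Q/\d\P)\le4C_*\}$ therefore has $\Q$-probability at least $\frac14$, and $\P(A)\ge\frac14\exp(-4C_*)=:\delta$. \qed

\subsection{Global existence and scattering}
\begin{proof}[Proof of Theorem \ref{main} in case \ref{B}]
We may assume that $\|u_0\|_{L^2_x}^2\le M<M_*$. Let
\[
\theta_n=\inf\bigl\{t<\tau:\|u\|_{r,(0,t)}^r\ge n(K_0+1)^r\bigr\}.
\]
Under $\P(\,\cdot\,|\,\theta_n<T)$, the process $u(\theta_n+\cdot)$ is the maximal solution for the shifted filtration and noise. By \eqref{mass}, its mass is at most $M$. Proposition \ref{key} gives $\P[\theta_{n+1}<T]\le(1-\delta)\P[\theta_n<T]$, and thus
\begin{equation}\label{tails}
\P\bigl[\|u\|_{r,(0,T\wedge\tau)}^r>n(K_0+1)^r\bigr]\le(1-\delta)^n,\qquad n\in\N.
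\end{equation}
By Lemma \ref{crit}, $\tau>T$ almost surely. Restarting at $T,2T,\dots$ shows that $\tau=\infty$.

In the scaling-invariant case, $\ell^{d/2}u(\ell^2t,\ell x)$ solves \eqref{SNLS} for every $\ell>0$, with coefficients $\phi_k(\ell\,\cdot)$ and Brownian motions $\ell^{-1}\beta_k(\ell^2\,\cdot)$. This transformation preserves the mass, the $L^r_{t,x}$-norm and $\|\phi\|_{L^\infty(\R^d;\ell^2)}$. Hence \eqref{tails} holds with $\ell^2T$ in place of $T$. Letting $\ell\to\infty$ gives \eqref{expmom}, and Lemma \ref{crit} gives scattering.
\end{proof}

\section{Conservation laws}\label{S:cons}
In this section $\lambda\le0$ and $\|u_0\|_{H^1_x}$ is bounded. We use the energy and, for $d=1$, the interaction Morawetz functional,
\[
E(u)=\int_{\R^d}\frac{|\nabla u|^2}2-\frac{\lambda|u|^{p+1}}{p+1}\,\d x,\qquad\cI(u)=\int_\R(\sgn*\rho)\,\mathsf j\,\d x,\qquad\rho=|u|^2,\quad\mathsf j=\Imag(\bar u\,\partial_xu).
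\]
With $V_k=\phi_k|u|^\sigma$, put $\cN(u)=\sum_k\||u|\nabla V_k\|_{L^2_x}^2$, where $|u|\nabla V_k$ stands for $\sigma\phi_k|u|^\sigma\nabla|u|+|u|^{\sigma+1}\nabla\phi_k$.

\begin{proposition}[Energy and Morawetz identities]\label{itoE}
Suppose that $d=1$, or that $d\ge3$, $q=1$ and $p=1+4/(d-2)$. Then
\[
E(u(t))-\frac12\int_0^t\cN(u)\,\d s
\]
is a local martingale on $[0,\tau)$. If $d=1$, the same is true of
\[
\cI(u(t))-2\int_0^t\Bigl(\|\partial_x\rho\|_{L^2_x}^2+|\lambda|\tfrac{p-1}{p+1}\|u\|_{L^{p+3}_x}^{p+3}\Bigr)\,\d s.
\]
Both become martingales when stopped at a bounded stopping time $\theta<\tau$ up to which $\|u\|_{H^1_x}$ is uniformly bounded.
\end{proposition}
\begin{proof}
Each $\Phi\in\{E,\cI\}$ is $C^2$ on $H^1_x$, with derivatives that are bounded and uniformly continuous on bounded sets. Let $P_\eps$ be a smooth spatial mollifier and $u_\eps=P_\eps u$. We apply It\^o's formula to $\Phi(u_\eps)$ and let $\eps\to0$, cf.\ \cite{Oz} for the deterministic case.

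Under our assumptions, $\Psi\Theta(u)$ is bounded in $H^1_x$ and $(\phi_kG(u))_k$ is bounded in $\ell^2(H^1_x)$ in terms of $\|u\|_{H^1_x}$. The terms generated by the noise and by the It\^o correction therefore converge to
\[
\sum_k\partial_s\Phi(e^{isV_k}u)\big|_{s=0}\,\d\beta_k+\frac12\sum_k\partial_s^2\Phi(e^{isV_k}u)\big|_{s=0}\,\d t,
\]
and the martingale coefficients are bounded in $\ell^2$ in terms of $\|u\|_{H^1_x}$. The function $s\mapsto E(e^{isV_k}u)$ is a quadratic polynomial with leading coefficient $\frac12\||u|\nabla V_k\|_{L^2_x}^2$. The function $s\mapsto\cI(e^{isV_k}u)$ is affine.

The remaining drift is
\[
\Phi'(u_\eps)[i\Delta u_\eps+F(u_\eps)]+\Phi'(u_\eps)[c_\eps],\qquad c_\eps=P_\eps F(u)-F(u_\eps).
\]
For $d=1$, $c_\eps\to0$ boundedly in $H^1_x$. In the energy-critical case, $\|F(u)\|_{W^{1,2_*}_x}\lesssim\|u\|_{H^1_x}^{4/(d-2)}\|u\|_{W^{1,2^*}_x}$, and dominated convergence gives $c_\eps\to0$ in $L^2_{\rm loc}W^{1,2_*}_x\subset L^2_{\rm loc}L^2_x$. Since $u_\eps$ is bounded in $L^2_{\rm loc}W^{1,2^*}_x$ and $F(u_\eps)$ in $L^2_{\rm loc}L^2_x$, the term $E'(u_\eps)[c_\eps]=\langle\nabla u_\eps,\nabla c_\eps\rangle+\langle iF(u_\eps),c_\eps\rangle$ tends to zero in $L^1_{\rm loc}$. So the commutator disappears in both cases.

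The first term is the derivative of $\Phi$ along the deterministic vector field at a smooth function. It vanishes for $\Phi=E$. For $\Phi=\cI$ we use the local laws
\[
\partial_t\rho=-2\partial_x\mathsf j,\qquad\partial_t\mathsf j=\partial_x\Bigl(\tfrac12\partial_x^2\rho-2|\partial_xu|^2+\lambda\tfrac{p-1}{p+1}|u|^{p+1}\Bigr),
\]
together with $4(\rho|\partial_xu|^2-\mathsf j^2)=(\partial_x\rho)^2$. Integration by parts gives the stated drift, evaluated at $u_\eps$. This expression is continuous on $H^1_x$, so we can pass to the limit.
\end{proof}

\subsection{The defocusing energy-critical equation}
Let $d\ge3$, $p=1+4/(d-2)$, $\lambda<0$ and $\bar r=2(d+2)/(d-2)$. We use the space-time bounds of \cite{CKSTT,RV,Vi}, combined with the stability theorem of \cite{TV}, see also \cite[Section 3]{KV}.

\begin{theorem}[Energy-critical bounds]\label{ckstt}
For each $A$ there is $K_2=K_2(A)$, and for each $L$ there is $\eps_2=\eps_2(A,L)>0$, with the following property. If $w\in C(I;H^1_x)$ solves $\partial_tw=i\Delta w+F(w)+e$ on a compact interval $I$, with $\sup_I\|w\|_{H^1_x}\le A$, $\|w\|_{\bar r,I}\le L$ and $\|\nabla e\|_{L^2(I;L^{2_*}_x)}\le\eps_2$, then $\|w\|_{\bar r,I}\le K_2$.
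\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} in case \ref{A}]
If $p$ is energy-subcritical or $\lambda=0$, the claim is contained in \cite[Theorem 1.1]{SvW}, so we are in the setting of this subsection. By \eqref{noise}, Sobolev's inequality and \eqref{mass}, we have $\cN(u)\lesssim\|u\|_{H^1_x}^2\lesssim1+E(u)$. Proposition \ref{itoE}, localization and Gr\"onwall's lemma give $\P[\sup_{t<T\wedge\tau}E(u(t))>L]\le C_T/L$. Hence $u$ is almost surely bounded in $H^1_x$ on $[0,T\wedge\tau)$ for every $T$. By Theorem \ref{Str} and localization,
\[
z=\cD[\one_{[0,\tau)}\Psi u]+\cW[\one_{[0,\tau)}iu]
\]
then belongs almost surely to $C([0,T];H^1_x)\cap X^1(0,T)$ for every $T$. Recall that the norm of $X^1$ controls all admissible norms, and by Sobolev's inequality also the norm of $L^{\bar r}_{t,x}$.

Fix a sample with these properties and with $\tau<\infty$, and let $A=1+\sup_{t<\tau}\|u(t)\|_{H^1_x}$. For $t_0<\tau$ put $z_0(t)=z(t)-S(t-t_0)z(t_0)$. Writing
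\[
z_0(t)=\bigl[z(t)-S(t-\tau)z(\tau)\bigr]+S(t)\bigl[S(-\tau)z(\tau)-S(-t_0)z(t_0)\bigr],
\]
we see that $\|z_0\|_{X^1(t_0,\tau)}\to0$ as $t_0\uparrow\tau$. We assume that this norm is at most $1$. The function $w=u-z_0$ has $H^1_x$-norm at most $A$ and solves
\[
\partial_tw=i\Delta w+F(u)=i\Delta w+F(w)+e,\qquad e=F(w+z_0)-F(w).
\]
Suppose that $\|w\|_{\bar r,I}\le K_2(A)+1$ for some $I=[t_0,t]$ with $t<\tau$. On any subinterval,
\begin{equation}\label{Fest}
\|F(u)\|_{L^{r'}W^{1,r'}_x}\lesssim\|u\|_{L^{\bar r}_{t,x}}^{4/(d-2)}\|u\|_{L^rW^{1,r}_x}.
\end{equation}
Dividing $I$ into a controlled number of intervals on which $u$ is small in $L^{\bar r}_{t,x}$, we deduce from Theorem \ref{Str} that $\|w\|_{X^1(I)}\le A'$, where $A'$ does not depend on $t_0$ or $t$. By H\"older's inequality,
\[
\|\nabla e\|_{L^2(I;L^{2_*}_x)}\lesssim A'\,\|F'(w+z_0)-F'(w)\|_{L^\infty(I;L^{d/2}_x)}+A^{4/(d-2)}\|z_0\|_{X^1(I)}.
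\]
The map $F'\colon L^{2^*}_x\to L^{d/2}_x$ is uniformly continuous on bounded sets. So for $t_0$ close to $\tau$, independently of $t$, the right-hand side is below $\eps_2(A,K_2+1)$. Theorem \ref{ckstt} then gives $\|w\|_{\bar r,I}\le K_2$. By continuity in $t$, this bound and $\|w\|_{X^1(I)}\le A'$ hold for all $t<\tau$. Now \eqref{Fest} shows that $F(u)\in L^{r'}(t_0,\tau;W^{1,r'}_x)$, so $u(t)$ converges in $H^1_x$ as $t\uparrow\tau$. By \eqref{critalt}, such samples form a null set.
\end{proof}

\subsection{Defocusing equations in one dimension}
\begin{proof}[Proof of Theorem \ref{main} in case \ref{C}]
Fix $T$, and let $L\ge1$ exceed the bound on $E(u_0)$. Put $\theta_L=\inf\{t<\tau:E(u(t))\ge L\}$ and $\theta=\theta_L\wedge T$. By \eqref{mass} and \eqref{subalt}, $\theta<\tau$. The constants below may depend on the mass, but not on $L$. Since $|\cI(u)|\le\|u\|_{L^2_x}^3\|\partial_xu\|_{L^2_x}$, Proposition \ref{itoE} gives
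\begin{equation}\label{mor}
\E\int_0^\theta\|\partial_x\rho\|_{L^2_x}^2\,\d t\lesssim L^{1/2}.
\end{equation}
The fundamental theorem of calculus and the Cauchy--Schwarz inequality yield
\[
\|u\|_{L^\infty_x}^{(p+3)/2}\lesssim\|u\|_{L^{p+1}_x}^{(p+1)/2}\|\partial_xu\|_{L^2_x}\lesssim E(u),\qquad\|u\|_{L^\infty_x}^3\lesssim\|u\|_{L^2_x}\|\partial_x\rho\|_{L^2_x},
\]
where we used $\lambda<0$. We have $|u|^{2\sigma}(\partial_x|u|)^2\le|\partial_xu|^2$ where $|u|\le1$, and this quantity equals $\frac14|u|^{q-3}(\partial_x\rho)^2$ elsewhere. Moreover, $\sum_k|\partial_x\phi_k|^2\in L^1_x+L^\infty_x$ by \eqref{noise}. Hence, on $[0,\theta]$,
\begin{align*}
\cN(u)&\lesssim E(u)+(1+\|u\|_{L^\infty_x})^{(q-3)_+}\|\partial_x\rho\|_{L^2_x}^2+(1+\|u\|_{L^\infty_x})^{q+1}\\
&\lesssim E(u)+L^\alpha\bigl(1+\|\partial_x\rho\|_{L^2_x}^2\bigr),\qquad\alpha=\frac{2(q-3)_+}{p+3}.
\end{align*}
Proposition \ref{itoE}, \eqref{mor} and Gr\"onwall's lemma give $\E E(u(\theta))\le C_TL^{\alpha+1/2}$, and so $\P[\theta_L\le T]\le C_TL^{\alpha-1/2}$. The condition $q<(p+15)/4$ says precisely that $\alpha<\frac12$. Since $\{\tau\le T\}\subset\{\theta_L\le T\}$ up to a null set, letting $L\to\infty$ shows that $\tau>T$ almost surely.
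\end{proof}

\end{document}
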